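\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\M{\mathfrak M}
\def\eps{\varepsilon}
\def\dbar{\bar\partial}
\def\ZTH{\mathcal Z(\Theta)}
\def\HTH{H^\infty/\Theta H^\infty}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dfc}{def}

\begin{document}

\title{Uniform Approximation in Trace Algebras of $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary subset $E$ of the unit disc we describe the uniform closure
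of the trace algebra $H^\infty|E$: a bounded function on $E$ belongs to it if
and only if it maps almost analytic loops to almost analytic loops. The
description comes with a two-sided distance estimate and with bounds for the
approximants which do not depend on $E$. We then characterize the closed sets
on which every bounded, hyperbolically uniformly continuous function, analytic
in the interior, is a uniform limit of functions in $H^\infty$. This is the
analogue for $H^\infty$ of the theorems of Mergelyan and Arakelyan. We also
compute the spectrum of the closure in terms of harmonic measure, and determine
the inner functions $\Theta$ for which the spectral radius in
$H^\infty/\Theta H^\infty$ can be read off on the zeros of $\Theta$. They
include all inner functions with the Sharp Invertibility Property.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $H^\infty$ the Banach algebra of bounded analytic functions in the
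unit disc $\D$, and by $\M$ its maximal ideal space. By the Corona Theorem,
$\D$ is dense in $\M$. We write $\varphi_a(z)=(a-z)/(1-\bar az)$,
$\rho(a,z)=|\varphi_a(z)|$ and $D(a,r)=\{z:\rho(a,z)<r\}$, and $m$ is normalized
Lebesgue measure on the unit circle $\T$. Throughout, $E$ is a nonempty subset
of $\D$ and $\|f\|_E=\sup_E|f|$.

The restrictions to $E$ of the functions in $H^\infty$ form the \emph{trace
algebra} $H^\infty|E$. If $E=\ZTH$ is the zero set of a Blaschke product
$\Theta$ with simple zeros, this is the quotient algebra $\HTH$. A central
problem about such quotients is to decide which properties of a class $[f]$ can
be seen from the values of $f$ on $\ZTH$. For invertibility, and for any inner
function $\Theta$, the answer is governed by
\[
\eta_\Theta(t)=\inf\{|\Theta(z)|:\rho(z,\ZTH)\ge t\},\qquad 0<t<1 .
\]
P.~Gorkin, R.~Mortini and N.~Nikolski \cite{GMN} showed that $\ZTH$ is dense in
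the spectrum of $\HTH$ exactly when $\eta_\Theta$ never vanishes, which is the
Weak Embedding Property (WEP); see also \cite{NV}. A.~Borichev, A.~Nicolau,
M.~Ouna\"ies and P.J.~Thomas \cite{BNOT} showed that their Sharp Invertibility
Property (SIP) amounts to $\lim_{t\to1}\eta_\Theta(t)=1$. Here we ask which
functions occur, up to a small error, as the values. That is, we study
\[
P(E):=\text{the closure of $H^\infty|E$ in the norm $\|\cdot\|_E$}.
\]

For compact $E$ this algebra is described by Mergelyan's theorem. If the
approximants are allowed to be unbounded, the sets of approximation are given
by N.~Arakelyan's theorem \cite{A}. A.~Stray \cite{St} described the uniform
closure of $H^p|E$ for $p<\infty$: its elements are sums of an $H^p$ function
and a function which is uniformly continuous on a hull of $E$ and analytic
inside. He asked whether such a decomposition exists for $p=\infty$, and
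D.~Su\'arez \cite{Su2} proved that it does not. Su\'arez \cite{Su1} also proved
Runge theorems on $\M$, which apply to functions analytic in a neighborhood of
a compact subset of $\M$; for versions with norm estimates see A.~Brudnyi
\cite{Br}. Distance formulas on the whole disc are due to C.~Bishop \cite{Bi}.
To our knowledge, no description of $P(E)$ in terms of the values on $E$ was
known. Our first result provides one for every set.

\begin{definition}
A \emph{loop} in $E$ is a measurable map $\gamma:\T\to E$ taking finitely many
values. It is \emph{$\delta$-analytic} if there is an analytic polynomial $p$
with $\|p\|_\infty<1$ such that
\[
\ell(\gamma,p):=\int_\T\rho(\gamma,p)\,dm<\delta .
\]
The \emph{defect} of a bounded function $f:E\to\C$ is
$\dfc(f)=\lim_{\delta\to0}\dfc_\delta(f)$, where
\[
\dfc_\delta(f)=\sup\bigl\{\dist_{L^2(\T)}(f\circ\gamma,H^2):
\gamma\text{ is a $\delta$-analytic loop in }E\bigr\}.
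\]
\end{definition}

\begin{theorem}\label{main}
For every set $E\subset\D$ and every bounded function $f$ on $E$,
\[
\dfc(f)\le\inf_{g\in H^\infty}\|f-g\|_E\le7\dfc(f).
\]
In particular, $f\in P(E)$ if and only if $\dfc(f)=0$. Moreover, for
$0<\delta,\eps<1$ there exists $g\in H^\infty$ such that
\begin{equation}\label{quant}
\|f-g\|_E\le7\dfc_\delta(f)+\eps\|f\|_E,\qquad
\|g\|_\infty\le C(\delta,\eps)\|f\|_E,
\end{equation}
where $C(\delta,\eps)$ depends neither on $E$ nor on $f$.
\end{theorem}

Nothing is assumed about the continuity of $f$, or about its extension beyond
$E$. The theorem also settles the approximation problem on compact subsets of
$\M$. A probability measure $\mu$ on $\M$ is a \emph{Jensen measure} if there is
$x\in\M$ such that $\log|g(x)|\le\int\log|g|\,d\mu$ for all $g\in H^\infty$.

\begin{corollary}\label{jensen}
If $K\subset\M$ is compact and nonempty and $f\in C(K)$, then
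\[
\dist_{C(K)}(f,H^\infty)\le7\sup_\mu\dist_{L^2(\mu)}(f,H^\infty),
\]
where $\mu$ runs over the Jensen measures carried by $K$.
\end{corollary}

This fails for general uniform algebras: the only Jensen measures of
R.~McKissick's normal algebra $R(X)\ne C(X)$ \cite{McK} are the point masses.

We next look for the sets on which $P(E)$ is as large as possible. Let $E$ be
relatively closed in $\D$, with interior $E^\circ$ and relative boundary
$\partial E$. By the Schwarz Lemma, $P(E)$ is contained in the algebra $A_u(E)$
of bounded functions on $E$ which are uniformly continuous for $\rho$ and
analytic in $E^\circ$. To say when the two algebras coincide we need two
notions.

For any set $E$ and $0<\delta<1$, put $E^\delta=\{z:\rho(z,E)<\delta\}$. Let
$\omega_\delta=\omega_{\delta,E}$ be the harmonic measure of $E^\delta$, that is,
the least nonnegative superharmonic function on $\D$ which is at least $1$ on
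$E^\delta$. Set
\[
\Omega_\delta(E)=\{z\in\D:\omega_{\delta,E}(z)>1-\delta\}.
\]
Relatively closed sets $X_n\subset\D$ \emph{converge} to a relatively closed set
$X$ if $\rho(\cdot,X_n)\to\rho(\cdot,X)$ pointwise, where
$\rho(\cdot,\emptyset)=1$. Every sequence of such sets has a convergent
subsequence. We call $(K,S)$ a \emph{limit pair} of $E$ if
$\varphi_{z_n}(E)\to K$ and $\varphi_{z_n}(\partial E)\to S$ for some points
$z_n\in\D$.

\begin{theorem}\label{arak}
Let $E$ be relatively closed in $\D$. Then $P(E)=A_u(E)$ if and only if the
following three conditions hold.
\begin{itemize}
\item[{\rm(a)}] For every $\eps>0$ there is $\delta>0$ such that
$\Omega_\delta(E)\subset E^\eps$.
\item[{\rm(b)}] Every separated sequence in $\partial E$ is an interpolating
sequence.
\item[{\rm(c)}] For every limit pair $(K,S)$ of $E$, each function continuous in
$K^\circ$ and analytic in $K^\circ\setminus S$ is analytic in $K^\circ$.
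\end{itemize}
\end{theorem}

For compact sets, (b) and (c) are automatic and the statement is Mergelyan's
theorem. For separated sequences the three conditions reduce to Carleson's
interpolation condition. Both classical theorems are used in the proof. When
$E^\circ=\emptyset$, condition (c) just says that no limit set $K$ has interior
points. In general none of the three conditions can be omitted.

The maximal ideal space of $P(E)$ is the hull
\[
\widehat E=\{x\in\M:|g(x)|\le\|g\|_E\text{ for all }g\in H^\infty\}.
\]
Our third result computes it, and identifies (a) as the absence of a corona.

\begin{theorem}\label{hull}
Let $E\subset\D$. A point $x\in\M$ belongs to $\widehat E$ if and only if, for
every $0<\delta<1$, we have $\omega_{\delta,E}(z)\to1$ as $z\to x$, $z\in\D$.
The set $E$ is dense in $\widehat E$ if and only if it satisfies condition
{\rm(a)} of Theorem~\ref{arak}.
\end{theorem}

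For quotient algebras this has the following consequence.

\begin{corollary}\label{radius}
Let $\Theta$ be an inner function with $\ZTH\ne\emptyset$. The spectral radius of
$[f]$ in $\HTH$ equals $\sup_{\ZTH}|f|$ for all $f\in H^\infty$ if and only if
\begin{equation}\label{vis}
\omega_{\delta,\ZTH}(z)\to1\quad\text{as }\Theta(z)\to0,
\qquad\text{for every }0<\delta<1 .
\end{equation}
This holds whenever $\eta_\Theta\not\equiv0$, and in particular whenever $\Theta$
has the {\rm SIP}.
\end{corollary}

The hull of $\ZTH$ lies between the closure of $\ZTH$ and the spectrum of
$\HTH$. Thus the WEP splits into two conditions on harmonic measure, namely
\eqref{vis} and condition (a) for $\ZTH$.

We have not tried to optimize constants, and we leave the following open.

\begin{question}
How fast does the best constant $C(\delta,\eps)$ in \eqref{quant} grow as
$\delta,\eps\to0$?
\end{question}

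The common tool is Proposition~\ref{lemn}, proved in Section~\ref{sublevel},
which places a union of components of a sublevel set of a Blaschke product
between $E$ and $\Omega_\delta(E)$, at a level bounded below in terms of $\delta$
alone. Theorem~\ref{main} and Corollary~\ref{jensen} are derived in
Section~\ref{loops}, and Theorem~\ref{hull} and Corollary~\ref{radius} in
Section~\ref{spectrum}. Section~\ref{sets} contains the proof of
Theorem~\ref{arak}, and Section~\ref{examples} collects examples.

\section{Harmonic Measure and Sublevel Sets}\label{sublevel}

The function $\omega_{\delta,E}$ is conformally invariant and increases with
$\delta$ and with $E$. Let $s$ be subharmonic, with $s\le a$ on $E^\delta$ and
$s\le a+b$ on $\D$, where $b>0$. Then $(a+b-s)/b\ge\omega_\delta$, so
\begin{equation}\label{two}
s<a+b\delta\quad\text{on }\Omega_\delta(E).
\end{equation}
For $g\in H^\infty$, the Schwarz Lemma gives
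\begin{equation}\label{schwarz}
|g(z)-g(w)|\le2\|g\|_\infty\,\rho(z,w),
\end{equation}
and together with \eqref{two} this yields
\begin{equation}\label{twog}
|g|\le\|g\|_E+3\delta\|g\|_\infty\quad\text{on }\Omega_\delta(E).
\end{equation}

We need a converse to \eqref{twog}. The first step is to replace a potential by
the logarithm of a Blaschke product. Discretizing the Riesz measure is a
classical device, see for instance \cite{Y}; what matters here is that the degree
of approximation does not depend on the measure. Put
$M_ru(z)=\int_\T u(\varphi_z(r\zeta))\,dm(\zeta)$.

\begin{lemma}\label{atom}
For $0<r<1/2$ there is $N_0(r)$ with the following property. Let $\mu$ be a
positive measure with compact support in $\D$ whose potential
$v=\int\log(1/\rho(\cdot,a))\,d\mu(a)$ satisfies $v\le1$, and let $N\ge N_0(r)$.
Then there is a finite Blaschke product $B$ such that
\[
\Bigl|M_rv-\frac1N\,M_r\log\frac1{|B|}\Bigr|\le r\quad\text{on }\D .
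\]
\end{lemma}

\begin{proof}
We work in the upper half-plane $\HH$. Constants $C$ depend only on $r$. Fix
$z\in\HH$ and let $y=\Im z$. By Jensen's formula, the value at $z$ of
$M_r\log(1/\rho(\cdot,a))$ is
\[
g(a)=\log\frac1{\max(\rho(z,a),r)}=t\,\Phi(t),\qquad
t=1-\rho(z,a)^2=\frac{4y\Im a}{|a-\bar z|^2},
\]
where $\Phi\ge1/2$ is a Lipschitz function on $[0,1]$ depending only on $r$. Put
$k(a)=g(a)/\Im a=4y\,\Phi(t)/|a-\bar z|^2$. Since $|\nabla_at|\le6/|a-\bar z|$,
\begin{equation}\label{grad}
|\nabla\log g(a)|\le\frac C{\Im a},\qquad|\nabla k(a)|\le\frac{Cy}{|a-\bar z|^3}.
\end{equation}

For a dyadic interval $I\subset\R$ let $Q_I=I\times(0,|I|]$ and
$T_I=I\times(|I|/2,|I|]$. Cut each $T_I$ into $M^2$ congruent rectangles similar
to it. Let $a_j$ be the centers of all these rectangles and $\mu_j$ their
$\mu$-measures. Since $\int g\,d\mu=M_rv(z)\le1$, the first estimate in
\eqref{grad} allows us to fix $M=M(r)$ so that
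\begin{equation}\label{move}
\Bigl|M_rv(z)-\sum_j\mu_jg(a_j)\Bigr|\le r/2 .
\end{equation}

We now choose integers $n_j\ge0$, independent of $z$, such that the numbers
$e_j=(N\mu_j-n_j)\Im a_j$ and $d_I=\sum_{a_j\in Q_I}e_j$ satisfy
\begin{equation}\label{round}
0\le d_I\le|I|,\qquad\sum_{a_j\in T_I}|e_j|\le3M^2|I| .
\end{equation}
We go from short intervals to long ones. If $\mu(Q_I)=0$, which is so for all
short $I$, take $n_j=0$ in $T_I$. Otherwise, suppose that both halves of $I$ have
been treated. Take first $n_j=\lfloor N\mu_j\rfloor$ for $a_j\in T_I$; this gives
$0\le d_I\le(M^2+1)|I|$. Then increase one of these $n_j$ as much as possible
while keeping $d_I\ge0$. This gives \eqref{round}.

Let $\Sigma=N\sum_j\mu_j\Im a_j$. From $d_I\ge0$ we get $n_j\Im a_j\le\Sigma$, so
only finitely many $n_j$ are nonzero. Let $B$ have a zero of order $n_j$ at each
$a_j$. Denote by $c_I$ the center of $T_I$ and by $I^*$ the parent of $I$. The sum
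of the $e_j$ over $T_I$ equals $d_I$ minus the two numbers $d_J$ with $J^*=I$.
Summation by parts gives
\begin{multline*}
N\sum_j\mu_jg(a_j)-M_r\log\frac1{|B|}(z)=\sum_je_jk(a_j)\\
=\sum_I\sum_{a_j\in T_I}e_j\bigl(k(a_j)-k(c_I)\bigr)
+\sum_Id_I\bigl(k(c_I)-k(c_{I^*})\bigr).
\end{multline*}
The rearrangement is legitimate because $d_I\le\Sigma$, $k(c_I)\le Cy/|I|^2$, and
at most two intervals of each large length have $d_I\ne0$. By \eqref{grad} and
\eqref{round}, the modulus of the last line is at most
\[
C\sum_I\frac{y\,|I|^2}{|c_I-\bar z|^3}
\le C\int_\HH\frac{y\,dA(a)}{|a-\bar z|^3}\le C .
\]
Together with \eqref{move}, this proves the lemma with $N_0=2C/r$.
\end{proof}

The next statement is a conformally invariant form of Hilbert's lemniscate
theorem.

\begin{proposition}\label{lemn}
For $0<\delta<1$ there is $c_0=c_0(\delta)>0$ with the following property. For
every finite set $E\subset\D$ there are a finite Blaschke product $B$ and a number
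$c\in(c_0,1)$ such that $|B|\le c/8$ on $E$, and every component of $\{|B|<c\}$
which meets $E$ is a Jordan domain whose closure lies in $\Omega_\delta(E)$.
\end{proposition}

\begin{proof}
The function $v=\omega_{\delta,E}$ is continuous on $\overline\D$. It equals $1$
on the closure of $E^\delta$ and $0$ on $\T$, and is harmonic elsewhere. So it is
a potential as in Lemma~\ref{atom}. We claim that
\[
|v(z)-v(w)|\le L\rho(z,w)
\]
for some $L=L(\delta)\ge1$. By invariance it suffices to bound $|\nabla v(0)|$
when $t=\dist(0,E^\delta)>0$. Let $\lambda$ be a point of $E$ of least modulus.
Then $|\lambda|\le\delta+t$, and $v(0)\ge\log|\lambda|/\log\delta$ by the maximum
principle. Hence $1-v(0)\le C(\delta)t$. As $1-v$ is nonnegative and harmonic for
$|z|<t$, we get $|\nabla v(0)|\le2C(\delta)$, and the claim follows.

Put $r=\delta/(40L)$ and fix $N\ge N_0(r)$, depending only on $\delta$, with
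$e^{NLr}\ge16$. Take $B$ from Lemma~\ref{atom}. The superharmonic function
$u=N^{-1}\log(1/|B|)$ satisfies
\begin{equation}\label{uv}
|M_ru-v|\le2Lr,\qquad u\ge M_ru\ge v-2Lr .
\end{equation}
Let $c_0=8e^{-N(1-2Lr)}$. Then $|B|\le c_0/8$ on $E$ and
$2c_0\le e^{-N(1-3Lr)}<1$. Choose a regular value $c\in(c_0,2c_0)$ of $|B|$. The
components of $\{|B|<c\}$ are smoothly bounded, and simply connected by the
maximum principle.

Let $z$ be in the closure of a component which meets $E$. We must show that
$v(z)>1-\delta$, and we may assume that $z=0$ and $0\notin E^\delta$. Some arc
$\sigma\subset\{|B|<2c_0\}$ joins $0$ to $E$, and therefore reaches the circle
$|w|=2r$. On $\sigma$ we have $u>1-3Lr$. By \eqref{uv}, the superharmonic function
\[
s=u-v(0)+4Lr
\]
is nonnegative for $|w|<2r$, and its mean over $|w|=r$ is at most $6Lr$. Also
$s\ge1-v(0)$ on $\sigma$. By Beurling's projection theorem
\cite[Section III.9]{GM}, the harmonic measure of $\sigma$ in the disc $|w|<2r$ is
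at least $\frac2\pi\arcsin\frac13>\frac15$ at each point of the circle $|w|=r$.
Hence $1-v(0)\le30Lr<\delta$.
\end{proof}

On sublevel sets we have a Runge theorem with bounds. We use T.~Wolff's theorem
\cite[Section VIII.2]{Ga}: if $G$ is smooth and bounded, and the measures
$|G|^2\log(1/|z|)\,dA$ and $|\partial G|\log(1/|z|)\,dA$ have Carleson norms at
most $A^2$ and $A$, then $\dbar b=G$ has a solution which is continuous on
$\overline\D$ and satisfies $|b|\le CA$ on $\T$. We also use that for a smooth
bounded subharmonic function $U$, the measure $\Delta U\log(1/|z|)\,dA$ has
Carleson norm at most $C\|U\|_\infty$, see \cite[Lemma 2.5]{T}.

\begin{lemma}\label{runge}
Let $B$ be a finite Blaschke product, $0<c_0<c<1$ and $\eps>0$. If $F$ is analytic
on $\{|B|<c\}$ and $|F|\le1$, then there is $g\in H^\infty$ with
$\|g\|_\infty\le C(c_0,\eps)$ and $|g-F|\le\eps$ on $\{|B|\le c/4\}$.
\end{lemma}

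\begin{proof}
Constants $C$ depend only on $c_0$. Put $h=B/c$. Fix smooth functions
$\chi,\chi_1:\C\to[0,1]$ with compact support in $\D$, such that $\chi(w)=1$ for
$|w|\le1/2$ and $\chi_1=1$ on the support of $\chi$. Products of $F$ with a
function of $h$ supported in $\D$ are extended by zero. Differentiating and
absorbing the cross term, we get
\[
\Delta|\chi_1(h)F|^2\ge\chi_1(h)^2|F'|^2-A|h'|^2
\]
with an absolute constant $A\ge1$. So $U=|\chi_1(h)F|^2+A|h|^2$ satisfies
$0\le U\le C$ and $\Delta U\ge\chi_1(h)^2|F'|^2+|h'|^2$.

For $n\ge1$ let $\psi(w)=(2w)^{-n}\dbar\chi(w)$ and $G=F\,\psi(h)\,\overline{h'}$.
Then $G$ is smooth with compact support in $\D$. Since $|\psi|\le C$ and
$|\partial\psi|\le Cn$,
\[
|G|^2\le C\Delta U,\qquad|\partial G|\le Cn\,\Delta U .
\]
Wolff's theorem gives a solution of $\dbar b=G$ with $|b|\le Cn$ on $\T$. As
$|\Delta b|=4|\partial G|\le Cn\,\Delta U$, the functions
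$\Re(e^{i\theta}b)+CnU$ are subharmonic. Hence $|b|\le Cn$ in all of $\D$. The
function
\[
g=\chi(h)F-(2h)^nb
\]
is analytic and bounded by $1+Cn(2/c_0)^n$, and $|g-F|\le Cn2^{-n}$ where
$|h|\le1/4$. It remains to take $n$ large.
\end{proof}

\begin{corollary}\label{rungeE}
Let $E\subset\D$ and $0<\delta<1$.
\begin{itemize}
\item[{\rm(i)}] If $F$ is bounded and analytic on $\Omega_\delta(E)$, then
$F|E\in P(E)$.
\item[{\rm(ii)}] There are $h_1,h_2\in H^\infty$ such that $\max(|h_1|,|h_2|)$ is at
most $1$ on $E$ and at least $2$ on $\D\setminus\Omega_\delta(E)$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{lemn} to a finite set $E'\subset E$. Let $W$ be the union of
the components of $\{|B|<c\}$ which meet $E'$, so that
$W\subset\Omega_\delta(E')\subset\Omega_\delta(E)$. For (i), apply
Lemma~\ref{runge} to the function equal to $F$ on $W$ and to $0$ on the other
components. For (ii), take $h_1=8B/c$, and let $h_2$ approximate within $1$, on
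$\{|B|\le c/4\}$, the function equal to $0$ on $W$ and to $3$ on the other
components. This gives the required inequalities on $E'$ and off
$\Omega_\delta(E)$, with norms bounded independently of $E'$. By Montel's theorem
we can pass to a cluster point as $E'$ increases to $E$.
\end{proof}

Once the hull is known, (i) also follows from the Runge theorem of \cite{Su1}.

\section{Proof of Theorem \ref{main}}\label{loops}

In this section $f$ is a bounded function on $E$, and $\dist$ is the distance in
$L^2(\T)$. If $\ell(\gamma,p)<\delta$ and $g\in H^\infty$, then \eqref{schwarz} gives
\begin{equation}\label{easy}
\|g\circ\gamma-g\circ p\|_2\le2\|g\|_\infty\sqrt\delta .
\end{equation}
Since $g\circ p\in H^2$, it follows that $\dfc(f)\le\|f-g\|_E$. It remains to
prove \eqref{quant}.

We shall extend $f$ to the boundary of the sublevel set of
Proposition~\ref{lemn} by averaging it over loops, and then show that the
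extension is close to an analytic function. We start by gluing loops, in the way
E.~Poletsky \cite{P} and S.~Bu and W.~Schachermayer \cite{BS} glue analytic discs.

\begin{lemma}\label{glue}
Let $q$ belong to the disc algebra and let $\{A_j\}$ be a finite measurable
partition of $\T$. Let $\gamma_j$ be loops in $E$ and $p_j$ polynomials with
$p_j(0)=0$. Assume that $\|q(\zeta)+p_j\|_\infty\le R<1$ for $\zeta\in A_j$, and that
\[
\sum_j\int_{A_j}\ell\bigl(\gamma_j,q(\zeta)+p_j\bigr)\,dm(\zeta)<\delta .
\]
Define loops $\Gamma_n$ by $\Gamma_n(\zeta)=\gamma_j(\zeta^n)$, $\zeta\in A_j$. Then for
all large $n$ there is a polynomial $q_n$ with $\|q_n\|_\infty\le R$, $q_n(0)=q(0)$
and $\ell(\Gamma_n,q_n)<\delta$. Moreover, $f\circ\Gamma_n$ converges weakly in $L^2$ to
\[
u=\sum_j1_{A_j}\int_\T f\circ\gamma_j\,dm,
\]
and consequently $\dist(u,H^2)\le\dfc_\delta(f)$.
\end{lemma}

\begin{proof}
For $a,b\in L^\infty(\T)$ we have Fej\'er's formula
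\[
\lim_{n\to\infty}\int_\T a(\zeta)b(\zeta^n)\,dm(\zeta)=\int_\T a\,dm\int_\T b\,dm .
\]
It gives the weak convergence. Put $H(\zeta,w)=q(\zeta)+p_j(w)$ for $\zeta\in A_j$.
The function equal to $\rho(\gamma_j(w),H(\zeta,w))$ on $A_j\times\T$ is a uniform
limit of finite sums of products $a(\zeta)b(w)$. So the same formula gives
\begin{equation}\label{equi}
\lim_{n\to\infty}\int_\T\rho\bigl(\Gamma_n(\zeta),H(\zeta,\zeta^n)\bigr)\,dm(\zeta)<\delta .
\end{equation}
Let $\mathcal F_k$ denote the Fej\'er mean of degree $k$, and put
\[
q_n(\zeta)=\mathcal F_kq(\zeta)+\sum_j\mathcal F_k1_{A_j}(\zeta)\,p_j(\zeta^n).
\]
For $n>k$ this is an analytic polynomial with $q_n(0)=q(0)$. Its value at
$\zeta\in\T$ is a value of the Fej\'er mean of $H(\cdot,w)$, with $w=\zeta^n$.
Hence $\|q_n\|_\infty\le R$. As $k\to\infty$, the $L^1$ norm of
$q_n(\zeta)-H(\zeta,\zeta^n)$ tends to zero uniformly in $n$. Since
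$\rho(z,w)\le|z-w|/(1-R^2)$ for $|z|,|w|\le R$, we deduce from \eqref{equi} that
$\ell(\Gamma_n,q_n)<\delta$ for a fixed large $k$ and all large $n$. The last
assertion follows because the distance to $H^2$ is weakly lower semicontinuous.
\end{proof}

\begin{lemma}\label{mean}
If $\ell(\gamma,p)<\delta$ and $p(0)=\lambda\in E$, then
\[
\Bigl|\int_\T f\circ\gamma\,dm-f(\lambda)\Bigr|\le2\sqrt2\,\dfc_\delta(f).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{glue} with $q\equiv\lambda$, two half-circles $A_1,A_2$, and
$\gamma_1=\gamma$, $p_1=p-\lambda$, $\gamma_2\equiv\lambda$, $p_2=0$. We get
$u=f(\lambda)+\alpha1_{A_1}$, where $\alpha$ is the difference to be estimated. The
function $1_{A_1}$ is real with variance $1/4$, so $\dist(1_{A_1},H^2)^2=1/8$.
\end{proof}

\begin{lemma}\label{family}
Let $X\subset\Omega_{\delta/2}(E)$ be compact. There are a finite Borel partition
$\{X_j\}$ of $X$, loops $\gamma_j$ in $E$, polynomials $p_j$ with $p_j(0)=0$, and
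$R<1$ such that
\begin{equation}\label{fam}
\|z+p_j\|_\infty\le R,\qquad\ell(\gamma_j,z+p_j)<\delta,\qquad z\in X_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $d(z)$ be the infimum of $\ell(\gamma,p)$ over all loops $\gamma$ in $E$ and all
polynomials with $\|p\|_\infty<1$ and $p(0)=z$. Constant maps show that
$0\le d\le\rho(\cdot,E)$. For fixed $\gamma$ and $p$, the function
$z\mapsto\ell(\gamma,z+p-p(0))$ is defined and continuous near $p(0)$. Hence $d$ is
upper semicontinuous. For the same reason, if $v>d$ is a continuous function on
a compact subset of $\D$, a finite covering of that set gives \eqref{fam} on it,
with $v(z)$ in place of $\delta$.

Apply this to a circle $q(\T)\subset\D$, where $q(\zeta)=z+r\zeta$.
Lemma~\ref{glue}, with $A_j=q^{-1}(X_j)$, shows that $d(z)\le\int v\circ q\,dm$.
Taking the infimum over $v$, we see that $d$ is subharmonic. By \eqref{two},
$d<\delta$ on $\Omega_{\delta/2}(E)$. So on $X$ we may take $v\equiv\delta$.
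\end{proof}

The last ingredient is the following consequence of Nehari's theorem and of the
reproducing kernel thesis for Hankel operators, due to F.~Bonsall \cite{Bon}; the
constant is S.~Treil's \cite[Theorem 1.1]{T}. For $u\in L^\infty(\T)$,
\begin{equation}\label{rkt}
\min_{F\in H^\infty}\|u-F\|_\infty\le2\sqrt e\,\sup_{a\in\D}\dist(u\circ\varphi_a,H^2).
\end{equation}
Indeed, by a change of variable, $\dist(u\circ\varphi_a,H^2)$ is the norm of the
image of the normalized reproducing kernel at $a$ under the Hankel operator with
symbol $u$.

\begin{proof}[Proof of Theorem \ref{main}]
Restricting $f$ to a subset does not increase $\dfc_\delta(f)$ or $\|f\|_E$. By
Montel's theorem it therefore suffices to prove \eqref{quant} for finite $E$.

Take $B$ and $c$ from Proposition~\ref{lemn}, applied with $\delta/2$. Let $W$ be a
component of $\{|B|<c\}$ which meets $E$. Apply Lemma~\ref{family} to
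$X=\partial W$, and define $\tilde f$ on $\partial W$ by
\[
\tilde f=\int_\T f\circ\gamma_j\,dm\quad\text{on }X_j .
\]
Any conformal map $q$ of $\D$ onto $W$ extends to a homeomorphism of the
closures. Lemma~\ref{glue} applies to it with $A_j=q^{-1}(X_j)$, and gives
\[
\dist(\tilde f\circ q,H^2)\le\dfc_\delta(f).
\]
The same holds for each $q\circ\varphi_a$. By \eqref{rkt}, there is a bounded
analytic function $F$ on $W$ whose boundary values satisfy
$|F-\tilde f|\le2\sqrt e\,\dfc_\delta(f)$ almost everywhere for harmonic measure. As
$\dfc_\delta(f)\le\|f\|_E$, we have $|F|\le5\|f\|_E$.

Let $\lambda\in E\cap W$, and choose $q$ with $q(0)=\lambda$. Lemma~\ref{mean} applies
to the loops $\Gamma_n$ and the polynomials $q_n$ of Lemma~\ref{glue}. Letting
$n\to\infty$, we get
\[
\Bigl|\int_\T\tilde f\circ q\,dm-f(\lambda)\Bigr|\le2\sqrt2\,\dfc_\delta(f).
\]
Since $F(\lambda)=\int F\circ q\,dm$, we conclude that
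\[
|F(\lambda)-f(\lambda)|\le(2\sqrt e+2\sqrt2)\dfc_\delta(f)\le7\dfc_\delta(f).
\]
Define $F$ in this way on each component which meets $E$, and put $F=0$ on the
others. Lemma~\ref{runge} now gives \eqref{quant}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{jensen}]
Let $\beta=\dist_{C(K)}(f,H^\infty)$, and extend $f$ continuously to $\M$. Let
$V\supset K$ be open in $\M$ and let $\delta>0$. The closure of $V\cap\D$ contains
$K$. So Theorem~\ref{main} gives a loop $\gamma$ in $V\cap\D$ and a polynomial $p$ with
\[
\ell(\gamma,p)<\delta,\qquad\dist(f\circ\gamma,H^2)\ge\beta/7-\delta .
\]
Let $\gamma_*m$ be the image of $m$ under $\gamma$, and let $(\mu,x)$ be a cluster
point of the net $(\gamma_*m,p(0))$ as $V$ shrinks to $K$ and $\delta\to0$. Then $\mu$
is a probability measure on $K$. Let $g\in H^\infty$. By \eqref{easy},
$\|f-g\|_{L^2(\mu)}\ge\beta/7$. For $\eps>0$ the function $\log(|g\circ p|+\eps)$ is
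subharmonic, so \eqref{easy} also gives
$\log(|g(x)|+\eps)\le\int\log(|g|+\eps)\,d\mu$. Letting $\eps\to0$, we see that $\mu$
is a Jensen measure.
\end{proof}

\section{The Spectrum of the Closed Trace Algebra}\label{spectrum}

We begin with an argument of the kind used in \cite{GMN} for the WEP.

\begin{lemma}\label{witness}
If $E\subset\D$ does not satisfy condition {\rm(a)}, then some Blaschke product $b$
with $\inf_E|b|>0$ vanishes at a point of $\widehat E$.
\end{lemma}

\begin{proof}
There are $\eps>0$ and points $z_n\in\Omega_{1/n}(E)\setminus E^\eps$. By
\eqref{twog}, all their cluster points in $\M$ lie in $\widehat E$. If a subsequence
converges to $z\in\D$, take $b=\varphi_z$. Otherwise some subsequence is
interpolating. Its Blaschke product satisfies $|b|\ge c\,\rho(\cdot,\mathcal Z(b))$
for some $c>0$, so that $|b|\ge c\,\eps$ on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
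If $\omega_\delta(z)\to1$ as $z\to x$ for every $\delta$, then $x$ is in the closure
of every $\Omega_\delta(E)$, and $x\in\widehat E$ by \eqref{twog}. Conversely, let
$x\in\widehat E$ and $0<\delta'\le\delta$. Take $h_1,h_2$ from
Corollary~\ref{rungeE}, applied with $\delta'$. The set $\{\max(|h_1|,|h_2|)<2\}$ is a
neighborhood of $x$, and at its points in $\D$ we have
$\omega_\delta\ge\omega_{\delta'}>1-\delta'$. This proves the first statement.

If (a) holds, each point of $\widehat E$ is thus in the closure of $E^\eps$ for every
$\eps$. By \eqref{schwarz} it is in the closure of $E$. If (a) fails,
Lemma~\ref{witness} shows that $E$ is not dense in $\widehat E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{radius}]
Put $E=\ZTH$. The spectrum of $\HTH$ is $\{x\in\M:\Theta(x)=0\}$. So the formula for
the spectral radius holds for all $f$ if and only if this set is contained in
$\widehat E$. By Theorem~\ref{hull} and the compactness of $\M$, this is equivalent
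to \eqref{vis}.

Suppose that $\eta_\Theta(t)>0$ and $\Theta(z_n)\to0$. It suffices to show that
$\omega_\delta(z_n)\to1$ along a subsequence, so assume that $\Theta\circ\varphi_{z_n}$
converges locally uniformly. If the limit is not identically zero, then
$\rho(z_n,E)\to0$ by Hurwitz's theorem, and we are done. Otherwise, for each $r<1$
we have $D(z_n,r)\subset E^t$ for large $n$. The function $s=1-\omega_\delta$ is
subharmonic, takes values in $[0,1]$ and vanishes on $E^\delta$. The area mean value
inequality for $s\circ\varphi_z$ gives $\theta,t'<1$, depending only on $t$ and
$\delta$, such that
\[
s(z)\le\theta\sup_{D(z,t')}s,\qquad z\in E^t .
\]
Iterating, we get $s(z_n)\le\theta^k$ for any given $k$ and all large $n$. Finally,
the SIP implies $\eta_\Theta\not\equiv0$ by the theorem of \cite{BNOT} quoted in the
Introduction.
\end{proof}

\section{Proof of Theorem \ref{arak}}\label{sets}

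In this section $E$ is relatively closed. Conditions (a), (b), (c) are
conformally invariant, with the same dependence of $\delta$ on $\eps$ in (a).

\subsection{Sufficiency}
We patch local approximants by solving a $\dbar$-equation with Carleson measure
data, a standard method in $H^\infty$; compare \cite{Bi,Su1}. The following
estimate is well known.

\begin{lemma}\label{dbar}
Let $G$ be smooth with compact support in $\D$. Assume that $(1-|z|)|G(z)|\le\kappa$
and that $|G|\,dA$ has Carleson norm at most $\kappa$. Then $\dbar b=G$ has a
solution with $|b|\le C\kappa$ in $\D$.
\end{lemma}

\begin{proof}
By \cite[Theorem VIII.1.1]{Ga} there is a solution, continuous on $\overline\D$,
with $|b|\le C\kappa$ on $\T$. The Cauchy--Green formula for $b\circ\varphi_z$ gives
\[
|b(z)|\le C\kappa+\frac1\pi\int_\D|G(w)|\,\frac{1-|z|^2}{|1-\bar zw|^2}\,
\frac{dA(w)}{\rho(z,w)} .
\]
Use the pointwise bound on $D(z,1/2)$ and the Carleson condition elsewhere.
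\end{proof}

\begin{proposition}
If {\rm(a)}, {\rm(b)} and {\rm(c)} hold, then $P(E)=A_u(E)$.
\end{proposition}

\begin{proof}
Let $f\in A_u(E)$ and $\kappa>0$. Extend $f$ to a bounded function on $\D$ which is
uniformly continuous for $\rho$.

{\bf Claim.} There is $\eps\in(0,1/4)$ such that for every $a\in\D$ some function
$F_a$, analytic in $\D$, satisfies $|F_a-f|\le\kappa$ on $D(a,1/2)\cap E^\eps$.

Suppose that this fails for numbers $\eps_n\to0$ at points $z_n$. Passing to a
subsequence, we may assume that $E_n=\varphi_{z_n}(E)\to K$, $\partial E_n\to S$, and
$f\circ\varphi_{z_n}\to f_0$ locally uniformly. A small disc around a point of
$K\setminus S$ meets $E_n$ and misses $\partial E_n$ for large $n$, and so lies in
$E_n^\circ$. Hence $f_0$ is analytic in $K\setminus S$, and by (c) in $K^\circ$.

The compact set $X=K\cap\{|z|\le1/2\}$ has connected complement. Indeed, a bounded
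component $V$ of the complement would be disjoint from $K$, with
$\partial V\subset K$. For each $\delta$ and large $n$ we would have
$\partial V\subset E_n^\delta$, so $V\subset\Omega_\delta(E_n)$ by the minimum principle.
Then (a) would give $V\subset K$, which is absurd. By Mergelyan's theorem there is a
polynomial $p$ with $|p-f_0|<\kappa/2$ on a neighborhood of $X$. For large $n$ this
neighborhood contains $D(0,1/2)\cap E_n^{\eps_n}$, and $p\circ\varphi_{z_n}$ contradicts
the choice of $z_n$. The Claim follows.

Let $a$ run over a maximal $1/8$-separated set. Take a smooth partition of unity
$\{\chi_a\}$ with $\chi_a\ge0$ supported in $D(a,1/4)$ and
$\sum_a|\nabla\chi_a(z)|\le C/(1-|z|)$. If $D(a,1/2)$ misses $\partial E$, then either it
lies in $E^\circ$, or $D(a,1/4)$ misses $E^\eps$. For such $a$ we replace $F_a$ by $f$.
In all cases $F_a$ is analytic on $D(a,1/4)\cap E^\eps$. The function
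$F^*=\sum_a\chi_aF_a$ is smooth on $E^\eps$, where
\[
|F^*-f|\le\kappa,\qquad G:=\dbar F^*=\sum_a(F_a-f)\,\dbar\chi_a .
\]
Thus $|G|\le C\kappa/(1-|z|)$, and $G$ vanishes outside $(\partial E)^{3/4}$. This set
lies within bounded hyperbolic distance of a maximal $1/2$-separated subset of
$\partial E$, which is interpolating by (b). Hence $|G|\,dA$ has Carleson norm at
most $C_E\kappa$, where $C_E$ denotes constants depending only on $E$.

Take smooth functions $0\le\theta_k\le1$ with compact support in $E^\eps$, eventually
equal to $1$ on each compact subset of $E^\eps$. Solve $\dbar b_k=\theta_kG$ by
Lemma~\ref{dbar}. A subsequence of $F^*-b_k$ converges to a function $F$ analytic on
$E^\eps$, with $|F-f|\le C_E\kappa$. By (a), $E^\eps$ contains some $\Omega_\delta(E)$, so
$F|E\in P(E)$ by Corollary~\ref{rungeE}. As $\kappa$ is arbitrary, $f\in P(E)$.
\end{proof}

\subsection{Necessity of (a) and (c)}
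For the rest of the section assume that $P(E)=A_u(E)$. If (a) failed, the function
$b$ of Lemma~\ref{witness} would be invertible in $A_u(E)$ but not in $P(E)$. So (a)
holds. By the minimum principle, no component of $\D\setminus E$ is then relatively
compact in $\D$. Thus every point of $\D\setminus E$ can be joined, by arcs in
$\D\setminus E$, to points arbitrarily close to $\T$. We shall put singularities on
pieces of such arcs by means of Mergelyan's lemma; see \cite[Chapter 20]{R}.

\begin{lemma}\label{merg}
Let $\sigma\subset\{|z-\zeta|\le s\}$ be a Jordan arc of diameter at least $s/4$. There is
a function $Q_\zeta$, analytic off $\sigma$ on the Riemann sphere, such that
\[
|Q_\zeta(z)|\le\frac Cs,\qquad
\Bigl|Q_\zeta(z)-\frac1{z-\zeta}\Bigr|\le\frac{Cs^2}{|z-\zeta|^3},
\]
with $C$ absolute. For fixed $\sigma$, it depends affinely on $\zeta$.
\end{lemma}

\begin{proof}
Let $R(z)=(z-\zeta)^{-1}+\beta(z-\zeta)^{-2}+\dots$ map the complement of $\sigma$
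conformally onto a disc centered at $0$. Koebe's theorem gives $|R|\le16/s$, whence
$|\beta|\le Cs$. Take $Q_\zeta=R-\beta R^2$ and apply the maximum principle to
$(z-\zeta)^3Q_\zeta(z)-(z-\zeta)^2$.
\end{proof}

\begin{proposition}
If $P(E)=A_u(E)$, then {\rm(c)} holds.
\end{proposition}

\begin{proof}
Suppose that $E_n=\varphi_{z_n}(E)\to K$ and $\partial E_n\to S$, and that $\phi_0$ is
continuous in $K^\circ$, analytic off $S$, and not analytic. Choose
$\chi\in C_c^\infty(K^\circ)$ such that the distribution $\chi\,\dbar\phi_0$ is not zero,
and put
\[
\phi=\chi\phi_0-\frac1{\pi z}*(\phi_0\,\dbar\chi).
\]
Then $\phi$ is continuous on the sphere, $\phi(\infty)=0$, and
$\dbar\phi=\chi\,\dbar\phi_0$ has nonempty compact support $S_0\subset S\cap K^\circ$. No
subsequence of $\{z_n\}$ converges in $\D$, since that would give $S=\partial K$. So we
may assume that $\{z_n\}$ is interpolating and that $\inf_{k\ne n}\rho(z_k,z_n)\to1$.

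We first move the singularities of $\phi$ off $E_n$, as in Mergelyan's proof. Choose
$s=s_n\to0$ such that each point of $S_0$ is at Euclidean distance less than $s$
from $\D\setminus E_n$; we discard the first few $n$, so that $s$ is small. Let $w$ be
the modulus of continuity of $\phi$. Mollifying at scale $s$ gives $\phi^s$ with
$|\phi^s-\phi|\le w(s)$ and $|\dbar\phi^s|\le Cw(s)/s$, and
\[
\phi^s(z)=\frac1\pi\int_X\frac{\dbar\phi^s(\zeta)}{z-\zeta}\,dA(\zeta),
\]
where $X$ is the $s$-neighborhood of $S_0$. Cut $X$ into finitely many Borel pieces
of diameter at most $s$. For each piece there is an arc in $\D\setminus E_n$, of
diameter $s$, all of whose points are within $4s$ of all points of the piece. Use
it to define $Q_\zeta$ on that piece, by Lemma~\ref{merg} with radius $4s$, and set
\[
\phi_n(z)=\frac1\pi\int_X\dbar\phi^s(\zeta)\,Q_\zeta(z)\,dA(\zeta).
\]
This function is analytic off finitely many arcs, which miss $E_n$ and lie in a
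compact subset of $\D$ independent of $n$. Off these arcs,
\[
|\phi_n(z)-\phi^s(z)|\le\frac{Cw(s)}s\int_\C
\min\Bigl(\frac1{|z-\zeta|},\frac{s^2}{|z-\zeta|^3}\Bigr)dA(\zeta)\le Cw(s).
\]
So $\phi_n\in A_u(E_n)$ and $\|\phi_n-\phi\|_{E_n}\to0$. In particular the functions
$\phi_n|E_n$ have a common bound and a common modulus of continuity for $\rho$.

By P.~Beurling's theorem \cite[Theorem VII.2.1]{Ga} there are $p_n\in H^\infty$ with
$p_n(z_n)=1$ and $\sum_n|p_n|\le C$. Applying \eqref{schwarz} to sums of the $p_n$ with
unimodular coefficients, we get $\sum_n|p_n(z)-p_n(z')|\le2C\rho(z,z')$. Therefore
\[
f=\sum_np_n\cdot(\phi_n\circ\varphi_{z_n})\in A_u(E).
\]
On $E_n$ we have $f\circ\varphi_{z_n}=(p_n\circ\varphi_{z_n})\phi_n+h_n$, where $h_n$ comes from
the terms of index $k\ne n$. On any given disc $D(0,r)$, $r<1$, the function $h_n$ is
analytic for large $n$, and it is bounded independently of $n$ and $r$. Along a
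subsequence, $h_n\to h$ and $p_n\circ\varphi_{z_n}\to p$, with $h,p\in H^\infty$ and $p(0)=1$.

Let $\kappa>0$, and take $g\in H^\infty$ with $\|f-g\|_E\le\kappa$. A limit $g_0$ of
$g\circ\varphi_{z_n}$ along a further subsequence satisfies $|p\phi+h-g_0|\le\kappa$ on $K$.
Hence $p\phi$ is analytic in $K^\circ$. Since $\phi$ is continuous and the zeros of $p$
are isolated, $\phi$ is analytic in $K^\circ$. This contradicts $S_0\ne\emptyset$.
\end{proof}

\subsection{Necessity of (b)}
We construct functions in $A_u(E)$ whose argument at $z$ counts, with weights, the
points of a separated sequence in $\partial E$ lying above $z$. A bounded analytic
function cannot oscillate too often, by J.~Garnett's theorem
\cite[Theorem VIII.6.1]{Ga}: if $g\in H^\infty(\HH)$ and $\|g\|_\infty\le n$, there is a
smooth function $u$ such that $|u-g|\le1/10$ and $|\nabla u|\,dA$ has Carleson norm at
most $C(n)$.

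\begin{proposition}
If $P(E)=A_u(E)$, then {\rm(b)} holds.
\end{proposition}

\begin{proof}
Let $\Lambda\subset\partial E$ be separated. By Carleson's interpolation theorem we have
to verify the Carleson measure condition. Split $\Lambda$ into two parts, each
staying away from some point of $\T$, and send that point to infinity. We may thus
assume that $E\subset\HH$ and that $\Lambda$ is bounded. Writing
$\lambda=x_\lambda+iy_\lambda$, we must show that $\sum y_\lambda\delta_\lambda$ is a Carleson
measure.

It is enough to show that $\sum\eps_\lambda y_\lambda\delta_\lambda$ is a Carleson measure
whenever the numbers $\eps_\lambda\in[0,1]$ tend to zero. Indeed, if
$\sum y_\lambda\delta_\lambda$ is not one, there are disjoint finite sets
$\Lambda_k\subset\Lambda$ on which its Carleson norm exceeds $k^2$, and we take
$\eps_\lambda=1/k$ on $\Lambda_k$ and $\eps_\lambda=0$ elsewhere. Fix such numbers
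$\eps_\lambda$.

{\it Step 1: the functions.} Let $r<1/4$ be a small absolute constant. For
$\lambda\in\Lambda$ choose an arc in $\{|z-\lambda|\le ry_\lambda\}\setminus E$ of diameter
$ry_\lambda/4$. Take $Q_\lambda$ from Lemma~\ref{merg} and put
\[
\psi_\lambda(z)=\frac{y_\lambda}{2i}\Bigl(Q_\lambda(z)-\overline{Q_\lambda(\bar z)}\Bigr).
\]
This function is analytic near the closure of $E$ in the sphere, so it belongs to
$A_u(E)$. It is real on $\R$. For $\Im z\ge0$ it differs from
$y_\lambda^2/((z-\lambda)(z-\bar\lambda))$ by at most $Cr^2y_\lambda^3/|z-\lambda|^3$. We fix $r$
so small that
\begin{equation}\label{pos}
\psi_\lambda(x)\ge\frac{y_\lambda^2}{2|x-\lambda|^2},\qquad x\in\R .
\end{equation}
Lemma~\ref{merg} and the Cauchy estimates also give
\[
|\psi_\lambda(z)|\le\frac{Cy_\lambda^2}{|z-\bar\lambda|^2}\quad(z\in E),\qquad
|\psi_\lambda'(z)|\le\frac{Cy_\lambda^2}{|z-\bar\lambda|^3}\quad(0\le\Im z\le y_\lambda/2).
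\]
Let $x\in\R$, $y>0$, and let $z\in E$ satisfy $|z-(x+iy)|\le y/2$. As $\Lambda$ is
separated, we may compare sums with area integrals and obtain
\begin{multline}\label{sums}
\sum_{y_\lambda\le4y}|\psi_\lambda(z)|+\sum_{y_\lambda>4y}|\psi_\lambda(z)-\psi_\lambda(x)|\\
\le C\int_{0<\Im w<8y}\frac{dA(w)}{|z-\bar w|^2}+C\int_\HH\frac{y\,dA(w)}{|z-\bar w|^3}\le C_1 .
\end{multline}
The second sum has finitely many terms. Define
\[
\Psi=\sum_\lambda\eps_\lambda\psi_\lambda\quad\text{on }E,\qquad
N(x,y)=\sum_{y_\lambda>4y}\eps_\lambda\psi_\lambda(x).
\]
Then $\Psi$ is analytic in $E^\circ$, and for $x,y,z$ as above
\begin{equation}\label{PsiN}
|\Psi(z)-N(x,y)|\le C_1 .
\end{equation}
In particular $|\Im\Psi|\le C_1$. By \eqref{sums}, the sum of the terms with
$\eps_\lambda\le\kappa$ oscillates by at most $2C_1\kappa$ on each set
$E\cap\{|z-(x+iy)|\le y/2\}$. There are only finitely many other terms, so $\Psi$ is
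uniformly continuous for $\rho$. Hence $e^{it\Psi}\in A_u(E)$ for all real $t$.

{\it Step 2: the approximants.} Consider, for $n\ge1$, the set of those
$t\in[0,1/(20C_1)]$ for which there is $g_t\in H^\infty$ with $\|g_t\|_\infty\le n$ and
$\|g_t-e^{it\Psi}\|_E\le1/10$. These sets are closed by Montel's theorem, and they
cover the interval. By Baire's theorem, for some $n$ the set contains a
nondegenerate interval $J$. For $t\in J$ let $u_t$ be the function associated with
$g_t$ by Garnett's theorem. Put
\[
I_\lambda=\{x\in\R:|x-x_\lambda|\le y_\lambda/(10n)\}.
\]
Let $x\in I_\lambda$. By \eqref{schwarz} and \eqref{PsiN}, consecutive terms of the list
\[
u_t(x+iy_\lambda),\quad g_t(x+iy_\lambda),\quad g_t(\lambda),\quad
e^{it\Psi(\lambda)},\quad e^{itN(x,y_\lambda)}
\]
differ by at most $1/10$. Therefore
\begin{equation}\label{track}
\bigl|u_t(x+iy_\lambda)-e^{itN(x,y_\lambda)}\bigr|\le2/5,\qquad x\in I_\lambda,\ t\in J .
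\end{equation}
The mean of $|e^{it\tau}-1|$ over $t\in J$ tends to $4/\pi$ as $\tau\to\infty$. Fix $d>0$
such that this mean is at least $1$ for $\tau\ge d$.

{\it Step 3: counting oscillations.} Let $I$ be an interval and $\Lambda_0$ a finite
subset of $\Lambda\cap(I\times(0,|I|])$. The constants below do not depend on $I$ or
$\Lambda_0$. Let $\nu(x,y)$ be the sum of $\eps_\lambda$ over the $\lambda\in\Lambda_0$ with
$x\in I_\lambda$ and $y_\lambda\ge y$. By separation, at most $C_2$ points with
$x\in I_\lambda$ have their height in a given interval $[y,4y]$. By \eqref{pos},
$\psi_\lambda\ge0$ on $\R$ and $\psi_\lambda\ge1/4$ on $I_\lambda$. Hence
\[
N(x,y')-N(x,y)\ge\tfrac14\bigl(\nu(x,y')-\nu(x,y)-C_2\bigr),\qquad0<y'<y .
\]
Go down through the heights of the points $\lambda\in\Lambda_0$ with $x\in I_\lambda$. Mark
the first one, and mark another whenever $\nu(x,\cdot)$ has increased by at least
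$4d+C_2$ since the last mark. The jumps of $\nu(x,\cdot)$ are at most $C_2$, so we obtain
heights $h_0>\dots>h_{k(x)}$ with
\[
N(x,h_j)-N(x,h_{j-1})\ge d,\qquad\nu(x,0)\le C\,(k(x)+1).
\]
Here $k(x)=0$ if there are no such points. The number $k(x)$ and the marked heights
are step functions of $x$. By \eqref{track}, for $t\in J$,
\[
\sum_{j=1}^{k(x)}\Bigl(\bigl|e^{itN(x,h_j)}-e^{itN(x,h_{j-1})}\bigr|-\frac45\Bigr)
\le\int_0^{|I|}|\nabla u_t(x+iy)|\,dy .
\]
Integrate over the interval $3I$, which contains $I_\lambda$ for $\lambda\in\Lambda_0$. The
right side gives at most $C(n)|I|$ for every $t\in J$. Averaging the left side over
$t\in J$, we get $\frac15\int_{3I}k(x)\,dx\le C(n)|I|$. Consequently
\[
\frac1{5n}\sum_{\lambda\in\Lambda_0}\eps_\lambda y_\lambda=\int_{3I}\nu(x,0)\,dx\le C|I| .
\]
This is the required Carleson condition, and Theorem~\ref{arak} is proved.
\end{proof}

\section{Examples}\label{examples}

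All the examples are given in the upper half-plane.

\subsection{The three conditions are independent}

\begin{proposition}
Each of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} can fail while the other two hold.
\end{proposition}

\begin{proof}
The line $\Im z=1$ satisfies (b), and its limit sets are horocycles or empty, so it
satisfies (c). Condition (a) fails because $\omega_\delta=1$ above the line.

Next let $E$ be the complement of the disjoint open rectangles
\[
\{|x-3n-j2^{-k}|<4^{-n-1},\ 0<y<2^{-k}\},\qquad
1\le k\le n,\quad0<j<2^k,\quad j\text{ odd}.
\]
The midpoints of their top sides are separated, and the heights of those above
$[3n,3n+1]$ add up to $n/2$. So (b) fails. A disc $D(z,r)$ meets at most $C(r)$
rectangles. Hence in each limit pair, $S$ is locally contained in finitely many
circles or lines, and (c) follows from Morera's theorem. Finally, if
$\rho(x+iy,E)\ge\eps$, the rectangle $(x-\eps y/2,x+\eps y/2)\times(0,y+\eps y/2)$ misses
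$E^\delta$ for $\delta\le\eps/20$. So $1-\omega_\delta(x+iy)$ is at least the harmonic
measure of its base at $x+iy$, which depends only on $\eps$. This gives (a).

For the last example let $\Sigma=[0,1]\times[1,2]$. Take finite sets
$F_n\subset\Sigma$, $n\in\Z$, with at most $1+\sqrt{|n|}$ points, which converge to
$\Sigma$ as $|n|\to\infty$. The Blaschke sequence $E=\bigcup_n(F_n+3n)$ satisfies (b) but
not (c). Suppose that $z_k\in\Omega_{1/k}(E)\setminus E^\eps$. The image of $\Sigma$ under
$e^{2\pi iz/3}$ is polynomially convex, so \eqref{twog} shows that the distance from
$z_k$ to $\Sigma+3\Z$ tends to zero. Since $z_k\notin E^\eps$, the sequence is bounded and
has a cluster point in $\HH\setminus E$. This contradicts \eqref{twog} for the Blaschke
product of $E$. So (a) holds.
\end{proof}

\subsection{The spectral radius}

\begin{proposition}
There is a Blaschke product with simple zeros which does not satisfy \eqref{vis}.
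There is also one which satisfies \eqref{vis} and has $\eta_\Theta\equiv0$.
\end{proposition}

\begin{proof}
The Blaschke product with zeros $in^2$, $n\ge1$, tends to zero at infinity along the
ray $\arg z=\pi/4$. For small $\delta$ we have $\omega_\delta(z)\le8\arg z/(3\pi)$, which
equals $2/3$ on this ray. So \eqref{vis} fails.

The second example has its zeros on horizontal rows, like Treil's example in
\cite{GMN}. Let $y_n=2^{n^2}$, and let $\Theta$ have the zeros $y_n(k+i)$, $k\in\Z$,
$n\ge1$. With $q=e^{-2\pi}$, the factor $B_n$ of the $n$-th row has modulus
$|\varphi_q(e^{2\pi iz/y_n})|$. Hence $|B_n|\le2q$ for $\Im z\ge2y_n$, and
$\log(1/|B_n|)\le C\Im z/y_n$ for $\Im z\le y_n/2$. At the points $i\sqrt{y_ny_{n+1}}$
the function $\Theta$ tends to $0$ and $\rho(\cdot,\ZTH)$ tends to $1$. So
$\eta_\Theta\equiv0$.

If $\Theta(z_j)\to0$ and $\Im z_j$ is bounded, then a fixed finite product of the $B_n$
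tends to zero at $z_j$, and $\rho(z_j,\ZTH)\to0$. It remains to see that
$\omega_\delta(z)\to1$ as $\Im z\to\infty$. Let $m_n$ be the supremum of $1-\omega_\delta$ on
the line $\Im z=y_n$. By the maximum principle it is also the supremum above this
line. The mean value inequality on Euclidean discs of radius $3y_n/4$ centered on
the line gives $m_n\le\theta m_{n-1}$ for $n\ge2$, with $\theta=\theta(\delta)<1$. Hence
$m_n\to0$.
\end{proof}

\end{document}
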